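# A sharp criterion for robust chaos in two-dimensional piecewise-linear maps with two saddle fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional border-collision normal form at parameter values for which it has two saddle fixed points. Ghosh, McLachlan and Simpson gave sufficient conditions for a chaotic attractor that allow the two determinants to have any signs. For determinants of modulus at most one we replace their expansion conditions by a necessary and sufficient one: all bounded orbits have a positive Lyapunov exponent exactly when the period-two solution is unstable and a certain period-four solution is unstable or absent. The criterion involves three explicit polynomials, and it holds at parameter values where no invariant expanding cone exists. For arbitrary determinants we determine exactly when an invariant, eventually expanding cone exists. We also enlarge the parameter region in which the non-invertible maps are known to have a trapping region.

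## 1 Introduction

A chaotic attractor is called robust if it survives all small changes to the parameters. Banerjee, Yorke and Grebogi [1] drew attention to this behaviour in piecewise-linear maps, which model switched systems such as power converters. The basic planar family is the border-collision normal form of Nusse and Yorke [12],

$$
f(x,y)=\begin{cases} f_L(x,y)=(\tau_Lx+y+1,\,-\delta_Lx), & x\le 0,\\ f_R(x,y)=(\tau_Rx+y+1,\,-\delta_Rx), & x\ge 0.\end{cases}\tag{1.1}
$$

We write $\xi=(\tau_L,\delta_L,\tau_R,\delta_R)$ and $A_J={\rm D}f_J$, and work in

$$
\Phi=\{\xi \mid \tau_L>|\delta_L+1|,\ \tau_R<-|\delta_R+1|\}.
$$

Here $f$ has a saddle fixed point $X$ in $x>0$ and another in $x<0$. The map preserves orientation if both determinants are positive and reverses it if both are negative. Otherwise there are two possibilities.

- If $\delta_L\ge0\ge\delta_R$, the range of $f$ lies in $y\ge0$. We call $f$ an *upper fold*.
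- If $\delta_L\le0\le\delta_R$, the range of $f$ lies in $y\le0$. We call $f$ a *lower fold*.

Glendinning and Simpson [7] proved robust chaos in the orientation-preserving case. Following Misiurewicz [11], they built a trapping region and an invariant expanding cone. Ghosh, McLachlan and Simpson [2] extended this to all signs. They obtained a trapping region on a set $\Phi_{\rm trap}$, a cone on a set $\Phi_{\rm cone}$, and so an attractor with a positive Lyapunov exponent on $\Phi_{\rm trap}\cap\Phi_{\rm cone}$. Their simulations indicate that chaos continues past several boundaries of this set.

In a largely numerical sequel [3] they identified stable solutions of periods two and four as obstructions to chaos. Other later work treats Devaney chaos for orientation-preserving maps [5] and sufficient conditions in $n$ dimensions [6]. Cones for induced maps [8, 13] allow chaos to be verified by computer at given parameter values.

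In this paper we prove that if $|\delta_L|,|\delta_R|\le1$, then the solutions of periods two and four are the *only* obstructions. No choice of cone for $A_L$ and $A_R$ could give this result, because some products of these matrices can be contracting while both solutions are unstable. We show that the offending products either do not recur along bounded orbits or are compensated for by others.

The results are stated in §2. In §3 we construct an attracting wedge and a trapping region for the folds. In §4 we characterise the existence of a cone. In §5 we find restrictions on itineraries and prove the main theorem. Examples are given in §6 and open questions in §7.

## 2 Necessary and sufficient conditions for chaos

Put $a=\tau_L$, $b=-\tau_R$, $B_L=A_L$ and $B_R=-A_R$. For $\xi\in\Phi$ the matrix $B_L$ has eigenvalues $\lambda>1$ and $\mu\in(-1,1)$, and $B_R$ has eigenvalues $\Lambda>1$ and $\rho\in(-1,1)$. Thus

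$$
a=\lambda+\mu,\qquad \delta_L=\lambda\mu,\qquad b=\Lambda+\rho,\qquad \delta_R=\Lambda\rho .
$$

We write $x^\pm=\max(\pm x,0)$, and regard $f_L$ and $f_R$ as affine maps of the whole plane.

### 2.1 Itineraries and Lyapunov exponents

An *itinerary* of an orbit $z_n=(x_n,y_n)$ is a sequence $J_n\in\{L,R\}$ with $x_n\le0$ when $J_n=L$ and $x_n\ge0$ when $J_n=R$. Either symbol is allowed when $x_n=0$. A point *begins with* a word if one of its itineraries does.

**Definition 2.1.** The map $f$ has *property (E)* if there are a vector $v\neq0$ and a number $\chi>0$ such that

$$
\liminf_{n\to\infty}\frac1n\ln\|A_{J_{n-1}}\cdots A_{J_0}v\|\ge\chi
$$

for every itinerary of every bounded forward orbit.

The one-sided derivative of $f^n$ in the direction $v$ is given by such a product. So (E) implies that every point of every attractor has a positive Lyapunov exponent, which is the notion of chaos used in [2].

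### 2.2 The solutions of periods two and four

Throughout $\Phi$ we have $\Delta=\det(I-A_LA_R)=(1+\delta_L)(1+\delta_R)+ab>0$. The map has a period-two solution, the $LR$-cycle, with $x$-components

$$
\frac{1+\delta_R+\tau_R}{\Delta}<0,\qquad \frac{1+\delta_L+\tau_L}{\Delta}>0 .\tag{2.1}
$$

It may or may not have an $LR^3$-cycle, that is, a period-four solution with itinerary $(LRRR)^\infty$. The multipliers of these cycles are the eigenvalues of $A_LA_R$ and $A_LA_R^3$. Define

$$
\begin{aligned}
\alpha&=\det(I+A_LA_R)=\tau_L\tau_R+(1-\delta_L)(1-\delta_R),\\
\beta&=\det(I+A_LA_R^3)=(\tau_R^2-2\delta_R)(\tau_L\tau_R-\delta_L-\delta_R)+(1-\delta_R^2)(1-\delta_L\delta_R),\\
\gamma&=1-\delta_R(\tau_R+1)+\tau_L(\tau_R^2+\tau_R+1-\delta_R)+\delta_L(\tau_R^2+\tau_R\delta_R+\delta_R^2-\delta_R).
\end{aligned}
$$

The function $\alpha$ is taken from [3]. The function $\gamma$ governs the existence of the $LR^3$-cycle. Our main result is the following.

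**Theorem 2.1.** *Let $\xi\in\Phi$ with $|\delta_L|,|\delta_R|\le1$. The following are equivalent.*

1. *$f$ has property (E).*
2. *$f$ has no $LR$-cycle or $LR^3$-cycle with both multipliers in the closed unit disc.*
3. *$\alpha<0$ and $\min(\beta,\gamma)<0$.*

Let $\Phi_{2,4}$ denote the set of $\xi\in\Phi$ with $|\delta_L|,|\delta_R|\le1$ that satisfy these conditions.

### 2.3 Cones and trapping regions for arbitrary determinants

By a *cone* we mean a set $\Psi=\Psi^+\cup(-\Psi^+)$, where $\Psi^+$ is a closed sector of angle less than $\pi$, possibly a ray. It is *invariant* if $A_L$ and $A_R$ map it into itself. It is *eventually expanding* if there are $K>0$ and $\nu>1$ such that $\|A_{J_{n-1}}\cdots A_{J_0}v\|\ge K\nu^n\|v\|$ for all words and all $v\in\Psi$. This notion does not depend on the norm, and it implies (E).

**Theorem 2.2.** *Let $\xi\in\Phi$. An invariant, eventually expanding cone exists if and only if, for every $n\ge1$, each of $B_L^nB_R$ and $B_R^nB_L$ has a real eigenvalue greater than $1$.*

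Let $\Phi_{\rm exp}$ be the set of such $\xi$. It contains $\Phi_{\rm cone}$, because on $\Phi_{\rm cone}$ there is an invariant cone that expands in one step [2, Proposition 4.4].

Next put $\phi_1=b\lambda+\delta_R$ and

$$
\psi(t)=\lambda^2-(\lambda-1)\phi_1t .
$$

In this notation $\Phi_{\rm trap}$ is the subset of $\Phi$ on which $\phi_1>0$, $(1+\mu)\phi_1>\delta_L\delta_R$, and $\psi(t)>0$ for $t=1,\ \frac1{1-\mu},\ \frac1{1+\rho}$. On this set $f$ has a trapping region, meaning a non-empty compact set mapped into its own interior [2, Proposition 3.4].

For $\delta_L\delta_R<0$ we use a single inequality instead. With $t^*$ given by (3.1) or (3.3) below, let

$$
\Phi_{\rm wedge}=\{\xi\in\Phi\mid \delta_L\delta_R<0,\ \psi(t^*)>0\}.
$$

**Theorem 2.3.** *Let $\xi\in(\Phi_{\rm trap}\cup\Phi_{\rm wedge})\cap(\Phi_{\rm exp}\cup\Phi_{2,4})$. Then $f$ has a trapping region $N$, and there is $\chi>0$ such that every point of the attracting set $\bigcap_{n\ge0}f^n(N)$ has a Lyapunov exponent of at least $\chi$.*

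This parameter set strictly contains that of [2, Theorem 2.2], see §6. Theorem 2.2 is proved at the end of §4, and Theorems 2.1 and 2.3 at the end of §5.

## 3 An attracting wedge and a trapping region

First suppose $\delta_L\ge0>\delta_R$. Put

$$
\sigma=\max(\mu,-\rho)\in(0,1),\qquad t^*=\frac1{1-\sigma},\qquad W=\sigma(t^*-x)-y.\tag{3.1}
$$

Substitution into (1.1) gives

$$
W\circ f=\sigma W+(\lambda-\sigma)(\sigma-\mu)x^-+(\sigma+\Lambda)(\sigma+\rho)x^+\ \ge\ \sigma W.\tag{3.2}
$$

We define the wedge $\mathcal W=\{y\ge0,\ W\ge0\}$.

Now suppose $\delta_L<0<\delta_R$, and write $e=-\delta_L$ and $\delta=\delta_R$. The characteristic polynomial of $A_LA_R$ is $\Pi(\zeta)=(\zeta-e)(\zeta+\delta)+ab\zeta$. It is negative at $0$ and positive at $e$ and at $1$, so it has a unique positive root $\sigma$, and $\sigma<\min(e,1)$. Put

$$
k_1=\frac{\delta+\sigma}{b},\quad k_2=\frac{e-\sigma}{a},\quad t_1=\frac{1-k_2}{1-\sigma},\quad t_2=\frac{1-k_1}{1-\sigma},\quad t^*=\max(t_1,t_2).\tag{3.3}
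$$

From $\Pi(\sigma)=0$ we obtain

$$
k_1k_2=\sigma,\quad k_2(a+k_1)=e,\quad k_1(b-k_2)=\delta,\quad t_1=1-k_2t_2,\quad t_2=1-k_1t_1 .\tag{3.4}
$$

In particular $0<k_2<b$. Also $0<k_1<1<b$, because $b>1+\delta$, and so $t^*>0$.

Let $W_1=k_1(x-t_1)-y$ and $W_2=y-k_2(x-t_2)$. By (3.4) the following identities hold on the whole plane:

$$
\begin{aligned}
W_1\circ f_R&=k_1W_2, & W_1\circ f_L&=k_1W_2-a(k_2-k_1)x,\\
W_2\circ f_L&=k_2W_1, & W_2\circ f_R&=k_2W_1+b(k_2-k_1)x .
\end{aligned}\tag{3.5}
$$

Take upper signs if $k_2\ge k_1$ and lower signs otherwise. Then

$$
\pm W_1\circ f\ge\pm k_1W_2,\qquad \pm W_2\circ f\ge\pm k_2W_1.\tag{3.6}
$$

In this case we define $\mathcal W=\{y\le0,\ \pm W_1\ge0,\ \pm W_2\ge0\}$.

Since $\sigma<1$, iterating (3.2) or (3.6) gives the following.

**Lemma 3.1.** *In both cases $\mathcal W$ is forward invariant and contains all limit points of all forward orbits.*

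**Proposition 3.2.** *If $\xi\in\Phi_{\rm wedge}$ then $f$ has a trapping region.*

*Proof.* Let $U=y+\lambda x+\frac{\lambda}{\lambda-1}$. Then

$$
U\circ f=\lambda U-(\lambda^2+\phi_1)x^+,\qquad U\circ f_R=\lambda y-\phi_1x+\frac{\lambda^2}{\lambda-1}.\tag{3.7}
$$

For small $\varepsilon>0$ define, for upper and lower folds respectively,

$$
\begin{aligned}
N&=\{y\ge-\varepsilon,\ W\ge-\varepsilon,\ U\ge\varepsilon\},\\
N&=\{y\le\varepsilon,\ \pm W_1\ge-\varepsilon\sqrt{k_1},\ \pm W_2\ge-\varepsilon\sqrt{k_2},\ U\ge\varepsilon\}.
\end{aligned}
$$

Each set is a compact polygon. By (3.2) and (3.6), every inequality other than the one for $U$ holds strictly on $f(N)$. Also $U\circ f\ge\lambda\varepsilon>\varepsilon$ on $N\cap\{x\le0\}$.

The set $N\cap\{x\ge0\}$ lies within $O(\varepsilon)$ of a triangle $T$ with vertices $(0,0)$, $(t^*,0)$, and either $(0,\sigma t^*)$ or $(0,-\max(k_1,k_2)t^*)$. The function $U\circ f_R$ is positive at each vertex. At $(t^*,0)$ this is the hypothesis $\psi(t^*)>0$. At the last vertex listed it follows from this hypothesis and $\lambda\max(k_1,k_2)<\lambda b<\phi_1$. At the others it is immediate.

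Hence $U\circ f>\varepsilon$ on $N$ for small $\varepsilon$, and $f(N)\subset{\rm int}(N)$. Finally $X\in\mathcal W\cap T$, so $U(X)=U(f(X))>0$ and $X\in N$ for small $\varepsilon$. ∎

## 4 Eventually expanding cones

Signs do not affect norms, so we work with $B_L$ and $B_R$. We begin with the invertible cases. The first part of the next lemma is essentially in [7].

**Lemma 4.1.** *Let $\xi\in\Phi$. An invariant, eventually expanding cone exists if $\delta_L,\delta_R\ge0$. One also exists if $\delta_L,\delta_R<0$ and $B_RB_L$ has a real eigenvalue $r>1$.*

*Proof.* In the first case let $m\in[-\mu,\rho]$. Then $B_L(1,m)=(a+m,-\delta_L)$ and $B_R(1,m)=(b-m,\delta_R)$ have slopes in $[-\mu,\rho]$. Their first components are at least $\lambda$ and $\Lambda$.

In the second case both eigenvalues of $B_RB_L$ are positive, so $r<ab+\delta_L+\delta_R<\lambda\Lambda$. Write $r=r_Lr_R$ with $1<r_L<\lambda$ and $1<r_R<\Lambda$. Choose non-zero vectors with $B_Lw_0=r_Lw_1$ and $B_Rw_1=r_Rw_0$. They are independent, since otherwise $r$ would be a product of eigenvalues of $B_L$ and $B_R$, forcing $r=\lambda\Lambda$. By the Cayley–Hamilton theorem,

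$$
B_Lw_1=aw_1+\frac{|\delta_L|}{r_L}w_0,\qquad B_Rw_0=bw_0+\frac{|\delta_R|}{r_R}w_1 .
$$

The coefficients here sum to at least $\lambda$ and $\Lambda$ respectively. So the sector spanned by $w_0$ and $w_1$ is preserved, and the sum of the coordinates grows by a factor of at least $\min(r_L,r_R)$ at each step. ∎

Now let $f$ be an upper fold. Put

$$
d=-\delta_R,\qquad p=\lambda(b+\mu)-d,\qquad P=\frac{p}{\lambda-\mu}=\Lambda+\frac{(\lambda+\Lambda)(\mu+\rho)}{\lambda-\mu}.\tag{4.1}
$$

For $n\ge0$ let $M_n=B_L^nB_R$. Since $\det M_n\le0$, its eigenvalues are real. Let $r_n$ be the larger, so that $r_0=\Lambda$. Then $r_n>1$ exactly when

$$
h_n:=-\det(I-M_n)={\rm tr}\,M_n+d(\lambda\mu)^n-1
$$

is positive. Note that $h_1=-\alpha$. We have ${\rm tr}\,M_0=b$ and ${\rm tr}\,M_1=\mu b+p$, so the Cayley–Hamilton theorem gives

$$
{\rm tr}\,M_{n+1}=\mu\,{\rm tr}\,M_n+p\lambda^n,\qquad h_{n+1}\ge\mu h_n+p\lambda^n-(1-\mu).\tag{4.2}
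$$

Let $\Psi^+$ be the sector spanned by $v_0=(1,-\mu)$ and $v_1=(b+\mu,-d)$. These vectors have positive first components and satisfy

$$
B_Lv_0=\lambda v_0,\quad B_Lv_1=pv_0+\mu v_1,\quad B_Rv_0=v_1,\quad B_Rv_1=dv_0+bv_1 .\tag{4.3}
$$

So if $p>0$, both matrices preserve $\Psi^+\setminus\{0\}$.

The next lemma measures expansion with an indefinite quadratic form, an idea going back to Lewowicz [10]. Products of the form $M_n$ play a similar role for the *largest* growth rate of a pair of matrices in the work of Laskawiec [9].

**Lemma 4.2.** *Suppose $p>0$.*

*(i) If $P\ge\Lambda$ then $\Psi$ is eventually expanding.*

*(ii) If $P<\Lambda$, there are $K>0$ and a function $Q$ on $\Psi^+$, comparable to the norm, such that for all $n\ge0$ and $v\in\Psi^+$,*

$$
Q(M_nv)\ge r_nQ(v),\qquad Q(B_L^nv)\ge K\lambda^nQ(v),\qquad r_n\ge P\lambda^n,\qquad r_{n+1}^2\le r_nr_{n+2}.
$$

*Proof.* (i) Write $v=c_0v_0+c_1v_1$ with $c_0,c_1\ge0$, and update the coefficients by (4.3). The quantity $c_0+\Lambda c_1$ is comparable to $\|v\|$. It is multiplied by $\Lambda$ under $B_R$ and by at least $\lambda$ under $B_L$.

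(ii) By (4.1) we have $\rho<-\mu\le0$. Hence $d>0$, and $v_0,v_1$ are independent because $d-\mu(b+\mu)=-(\mu+\Lambda)(\mu+\rho)\ne0$. Define

$$
\langle v_0,v_0\rangle=1,\qquad\langle v_0,v_1\rangle=P,\qquad\langle v_1,v_1\rangle=bP+d .
$$

This is an inner product, since $bP+d-P^2=(\Lambda-P)(P-\rho)>0$. By (4.3), both $B_L$ and $B_R$ are self-adjoint. Moreover $B_L$ is positive semi-definite.

Let $Q(v)^2=\langle v,B_Rv\rangle$, which is positive on $\Psi^+\setminus\{0\}$. Since $M_n^2-r_n^2I=({\rm tr}\,M_n)(M_n-r_nI)$,

$$
Q(M_nv)^2-r_n^2Q(v)^2=({\rm tr}\,M_n)\,\big\langle v,\,(B_RB_L^nB_R-r_nB_R)v\big\rangle .
$$

Here ${\rm tr}\,M_n>0$ by (4.2). The operator on the right is self-adjoint and singular, hence semi-definite. Its quadratic form is positive at the eigenvector of $B_R$ for $\rho<0$. So it is positive semi-definite, which gives the first inequality. The second follows from $\langle v_0,B_L^nv\rangle=\lambda^n\langle v_0,v\rangle$.

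The self-adjoint operator $S_n=B_L^{n/2}B_RB_L^{n/2}$ has the same eigenvalues as $M_n$, so its norm is $r_n$. Hence $r_n\ge\langle v_0,S_nv_0\rangle=P\lambda^n$. Finally $S_nS_{n+2}$ has the same eigenvalues as $M_{n+1}^2$, so $r_{n+1}^2\le r_nr_{n+2}$. ∎

**Remark 4.1.** In case (ii) give the word $RL^n$ the *weight* $r_n$, and multiply weights under concatenation. The weight of a word is a lower bound for the factor by which it increases $Q$. Since $r_n\ge P\lambda^n$, there is $\nu\in(1,\lambda)$ with $r_n\ge\nu^{n+1}$ for all $n$ for which $r_n>1$. An initial or unfinished run of $L$'s costs at most a constant factor relative to this rate. A finite prefix does not affect a Lyapunov exponent, as no non-zero vector of $\Psi^+$ is annihilated.

**Remark 4.2.** Conjugation by ${\rm diag}(1,-1)$ turns the pair $(B_R,B_L)$ at $\xi$ into the pair $(B_L,B_R)$ at $(-\tau_R,\delta_R,-\tau_L,\delta_L)\in\Phi$. So these matrix statements apply to lower folds with $L$ and $R$ exchanged.

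*Proof of Theorem 2.2.* Suppose the cone exists. By connectedness each $A_J$ maps $\Psi^+$ into $\Psi^+$ or into $-\Psi^+$, so it has an eigenvector in $\Psi^+$. By expansion the eigenvalue is the unstable one. Thus $B_L$ and $B_R$ preserve $\Psi^+$. Every product of them therefore has an eigenvector in $\Psi^+$ with a positive eigenvalue, and expansion forces this eigenvalue to exceed $1$.

For the converse, by Lemma 4.1 and Remark 4.2 we may assume that $f$ is an upper fold with $h_n>0$ for all $n$. Suppose $p\le0$. Then $\lambda\mu\le d-\lambda b<d-b<1$ and ${\rm tr}\,M_n\le\mu^nb$, so $h_n<0$ for large $n$, a contradiction. Hence $p>0$, and Lemma 4.2 and Remark 4.1 complete the proof. ∎

## 5 Restrictions on itineraries

Throughout this section $\xi\in\Phi$ and $|\delta_L|,|\delta_R|\le1$. Until §5.3 we also assume $\alpha<0$.

We use the following principle. The points that begin with a given word form a closed set. So if no limit point of a bounded orbit begins with that word, the word occurs only finitely often in any itinerary of the orbit.

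### 5.1 Upper folds

Here $p>0$. Indeed, $p\le0$ would give $\mu b\le\lambda b\le d-\delta_L$, and then $h_1=p+\mu b+d\delta_L-1\le(d-1)(1+\delta_L)\le0$.

The next lemma does not use the assumption $\alpha<0$.

**Lemma 5.1.** *Let $f$ be an upper fold with $d\le1$ and $p<1-\mu$. Then $\sigma=-\rho>\mu$, and $f_L(f_R(x,y))$ has positive first component whenever $0\le x\le\frac1{1-\sigma}$ and $y\ge0$.*

*Proof.* Since $P<1$, (4.1) gives $-\rho>\mu$. The first component in question is $1+a(1+y)-(ab-d)x$. Using $b=\Lambda-\sigma$ and $d=\Lambda\sigma$, it suffices to show that

$$
(1+a)(1-\sigma)-(ab-d)=1-(a-\sigma)(\Lambda-1)
$$

is positive. We have $b<\lambda b\le p+d<2$, so $ab-d=p+\mu(b-\lambda)<1$. This is equivalent to $(a-\sigma)(\Lambda-\sigma)<1+\sigma^2$. Also

$$
(\Lambda-\sigma)-(1+\sigma^2)(\Lambda-1)=(1-\sigma)^2+\sigma(1-d)\ge0 .
$$

Together these give $(a-\sigma)(\Lambda-1)<1$. ∎

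**Proposition 5.2.** *Upper folds have property (E).*

*Proof.* If $p\ge1-\mu$, then $h_n>0$ for all $n$ by (4.2), and $\Psi$ is eventually expanding. Otherwise Lemma 4.2(ii) applies, and by Lemma 5.1 no point of $\mathcal W$ begins with $RLL$. So an itinerary of a bounded orbit is eventually constant or eventually a concatenation of $R$ and $RL$. These words have weights $r_0,r_1>1$. ∎

### 5.2 Lower folds

We now use the notation of §4 with $L$ and $R$ exchanged. With $e=-\delta_L$ and $\delta=\delta_R$,

$$
p=\Lambda(a+\rho)-e>0,\qquad M_n=B_R^nB_L,\qquad h_{n+1}\ge\rho h_n+p\Lambda^n-(1-\rho).\tag{5.1}
$$

The word $LR^n$ has weight $r_n$, where $r_0=\lambda$. Also $h_1=-\alpha>0$ and $h_3=-\beta$.

If $p\Lambda\ge1-\rho$ then all $h_n$ are positive and (E) holds. For the rest of §5.2 we therefore assume

$$
p\Lambda<1-\rho .\tag{5.2}
$$

Then $P<1$, so Lemma 4.2(ii) applies and $\mu+\rho<0$. In particular $e>0$. Also $\rho>0$, since otherwise $h_1=p-1<0$. Thus the quantities (3.3) are defined, and we claim that

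$$
\rho<k_1<k_2<\Lambda .\tag{5.3}
$$

Indeed $\Pi(\rho^2)=\rho b(\rho+\lambda)(\rho+\mu)<0$, so $\sigma>\rho^2$ and $k_1>\rho$. By (3.4) and $p>0$ it follows that $\rho<k_2<\frac{e}{a+\rho}<\Lambda$. Hence $k_2(b-k_2)>\delta=k_1(b-k_2)$, which proves (5.3).

From (5.2) we also have

$$
p(b-1)<\frac{(1-\rho)(\Lambda-1+\rho)}{\Lambda}\le\frac\Lambda4 .\tag{5.4}
$$

By (1.1) the range of $f^2$ lies in the closed set

$$
\mathcal V=\{-k(1-x)\le y\le0\},\qquad k=\max(e/a,\ \delta/b).
$$

If $z_0\in\mathcal V$ begins with $R$, then $0\le x_0\le1$ and $x_1\le1-bx_0$. If also $ab\ge e$, then $k\le b$ and so $x_1\ge1-b$.

Let $\eta=\Lambda x-y-\frac{\Lambda}{1+\Lambda}$. This function vanishes on the stable line of $X$, and

$$
\eta\circ f=-\Lambda\eta-(\Lambda^2+a\Lambda-e)x^-\le-\Lambda\eta .\tag{5.5}
$$

**Lemma 5.3.** *If $z_0\in\mathcal V$ begins with $RL$, then $\eta(z_1)<0<\eta(z_2)$. Moreover $z_0$ does not begin with $RLRRL$ or $RLLRL$.*

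*Proof.* Since $bx_0\le1-x_1$, $x_1\le0$ and $\frac\rho b<\frac1{1+\Lambda}$,

$$
\eta(z_1)\le\Big(\Lambda-\frac\delta b\Big)x_1+\Lambda\Big(\frac\rho b-\frac1{1+\Lambda}\Big)<0 .
$$

Next,

$$
\eta(z_2)=(p-\delta)x_1-\Lambda\delta x_0+\frac{\Lambda^2}{1+\Lambda}.
$$

At $(x_0,x_1)=(1,1-b)$ this expression equals $\frac{\Lambda^2}{1+\Lambda}-p(b-1)-\Lambda\rho(1-\rho)$. The first term exceeds $\Lambda/2$ and each subtracted term is at most $\Lambda/4$, so the value is positive.

If $p\ge\delta$ then $ab\ge\Lambda a\ge e$, so $x_1\ge1-b$ and this value is a lower bound for $\eta(z_2)$. If $p<\delta$, we get a lower bound by putting $x_1=\min(0,1-bx_0)$. That bound is piecewise affine in $x_0$ and is positive at $0$, $1/b$ and $1$. In both cases $\eta(z_2)>0$.

If $J_3=R$, then (5.5) gives $\eta(z_4)\ge\Lambda^2\eta(z_2)>0$. The first assertion, applied to $z_3$, now excludes $J_4=L$. ∎

We next use the renormalisation operator of Ghosh and Simpson [4],

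$$
g(\xi)=(\tau_R^2-2\delta_R,\ \delta_R^2,\ \tau_L\tau_R-\delta_L-\delta_R,\ \delta_L\delta_R).
$$

Let $\tilde f$ be the map (1.1) at $g(\xi)$. Its left piece has eigenvalues $\Lambda^2,\rho^2$ and its right piece has eigenvalues $-r_1,\sigma$. So $g(\xi)\in\Phi$, and $\tilde f$ is an upper fold with

$$
\tilde d=e\delta\le1,\qquad\tilde\mu=\rho^2,\qquad\tilde p=\Lambda^2(p+\rho a+\rho^2)-e\delta=p\Lambda b .
$$

For any sequence with $z_{n+1}=f_{J_n}(z_n)$, put $\tilde z_n=-(x_n,\delta y_{n-1})/(b-1-\delta)$. The denominator is positive. If $J_{n-1}=J_{n+1}=R$, then eliminating $x_{n\pm1}$ gives

$$
\tilde z_{n+2}=\begin{cases}\tilde f_R(\tilde z_n),&J_n=L,\\ \tilde f_L(\tilde z_n),&J_n=R.\end{cases}\tag{5.6}
$$

Lemma 5.1 applies to $\tilde f$ when

$$
p\Lambda b<1-\rho^2 .\tag{5.7}
$$

Finally put

$$
c=ab+\delta,\qquad\omega=c-1-a,\qquad\kappa=bc-a\delta>0 .
$$

**Lemma 5.4.** *Assume (5.7), and let $z_0\in\mathcal V\cap\mathcal W$ have an itinerary with $J_0J_1=RL$. Then $J_2J_3=RL$ or $J_4J_5=RL$. If $J_2J_3=LL$, then also $-\omega\le x_2\le0$ and $ab\le e$.*

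*Proof.* From $k_2(x_0-t_2)\le y_0\le0$ and $k_2<b$ we have

$$
x_0\le t_2,\qquad x_1\ge1-bt_2=-\frac{b-1-\delta}{1-\sigma}.\tag{5.8}
$$

We treat the three possibilities $J_2J_3\neq RL$ in four steps.

**Step 1 — The case $RR$.** Lemma 5.3 gives $J_4=R$. By (5.8), $0\le\tilde x_1\le\frac1{1-\sigma}$, and also $\tilde y_1\ge0$. By (5.6) and Lemma 5.1, $\tilde x_5>0$, so $x_5<0$.

**Step 2 — Bounds when $J_2=L$.** We have $x_2=1+a-cx_0+ay_0$. Since $z_0\in\mathcal V$,

$$
0\le-x_2\le\omega x_0-(1+a-ak)(1-x_0).
$$

As $ak<1+a$, it follows that $\omega\ge0$ and $x_2\ge-\omega x_0$. In particular $c>1$.

Now $\omega=a(b-1)-(1-\delta)$ and $\Lambda a\le p+1-\delta$. Therefore

$$
0\le\Lambda\omega\le p(b-1)-(1-\delta)(1-\rho).\tag{5.9}
$$

Because $p(b-1)<1-\rho$ and $\delta\le1$, the right-hand side is at most $\delta p(b-1)$. Using (5.4) and $\Lambda a<2(1-\rho)$, we conclude that

$$
\omega\le\rho p(b-1)\le\frac\delta4,\qquad a\omega\le\frac{\rho(1-\rho)}2\le\frac18 .\tag{5.10}
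$$

**Step 3 — The case $LR$.** Again $J_4=R$ by Lemma 5.3. Let $\hat x=(1+a)/c$ and $\hat t=1-e(b-\delta)/c$, so that $f_L(f_R(\hat x,0))=(0,\hat t-1)$. By (3.5),

$$
\hat t-t_1=\sigma k_2(t_2-\hat x).
$$

By (5.8), $0\ge x_2=1+ax_1-\delta x_0\ge1+a-ct_2$, so $t_2\ge\hat x$. Hence

$$
k_1\hat t=1-t_2+\sigma^2(t_2-\hat x)\le1-\hat x=\frac\omega c .
$$

With (5.3) and (5.10) this gives $c\hat t\le p(b-1)$.

From $bx_0\le1-x_1$ we get $cx_1\le bx_2-(b-\delta)$. Substituting into $x_3=1+ax_2+ex_1$ gives $cx_3-bex_2\le c\hat t$. Here $x_3\ge0\ge x_2$, while $c$ and $b^2-\delta=\Lambda b+\rho^2$ both exceed $1$. So

$$
x_5=1-b+(b^2-\delta)x_3-bex_2\le(b-1)\big(p(\Lambda b+\rho^2)-1\big).
$$

This is negative by (5.7) and $p<1$.

**Step 4 — The case $LL$.** Suppose that $ab>e$. Then $x_1\ge1-b$, so $0\ge x_3\ge1-a\omega-(b-1)$, and $b\ge\frac{15}8$ by (5.10). Thus $\Lambda b=b(b-\rho)\ge\frac72-2\rho$.

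Next, (5.7) and (5.9) give

$$
(1-\delta)(\Lambda^2+\delta)<\Lambda+\delta+\rho^2-1 .
$$

If $\delta\le\frac12$, the left-hand side is at least $\Lambda-\frac12+\frac\delta2$ and the right-hand side is at most this value. So $\delta>\frac12$, and hence

$$
\delta(\Lambda b-1)\ge\tfrac54-\rho\ge1-\rho^2>p\Lambda b .
$$

But $ab-e=p-\delta+\rho a$ and $\Lambda a\le p+1-\delta$ give $\Lambda^2(ab-e)\le p\Lambda b-\delta(\Lambda b-1)<0$. This contradiction shows that $ab\le e$.

Using $x_2\ge-\omega x_0$ and (5.10), we now obtain

$$
\begin{aligned}
x_4&=1+a-e+e\delta x_0+(a^2+2e)x_2\ \ge\ a(1-a\omega)+e(\delta-2\omega)x_0>0,\\
x_5&=1-b-bex_2+(e-ab)x_3\ \le\ (b-1)(b\rho p-1)<0 .
\end{aligned}
$$

This completes the proof. ∎

So under (5.7), an itinerary of a bounded orbit is eventually constant or eventually a concatenation of the four *blocks*

$$
LR,\qquad LR^3,\qquad L^2R^2,\qquad L^3R .\tag{5.11}
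$$

Their weights are $r_1$, $r_3$, $r_0r_2\ge r_1^2$ and $r_0^2r_1$. Only $r_3$ can fail to exceed $1$.

To control the block $LR^3$, let $F=f_L\circ f_R^3$. Direct calculation gives

$$
F(0,m-1)=\big(\kappa m-\omega,\ e(1-b+(b^2-\delta)m)\big),
$$

and expanding the definition of $\gamma$ shows that $\gamma=\kappa(1-e(b-1))+\omega(e(b^2-\delta)-1)$. So with $m^*=\omega/\kappa$ and $z^*=(0,m^*-1)$,

$$
F(z^*)-z^*=(0,\gamma/\kappa).\tag{5.12}
$$

**Lemma 5.5.** *Assume (5.7) and $\gamma<0$. In any itinerary of a bounded orbit, all but finitely many of the blocks $LR^3$ and $L^2R^2$ are followed by $L^2R^2$ or $L^3R$.*

*Proof.* By compactness it suffices to prove this, with no exceptions, for a bounded bi-infinite orbit in $\mathcal V\cap\mathcal W$ whose itinerary is a concatenation of the blocks (5.11). Index the orbit so that blocks start at odd times.

Call an even time $n$ *active* if $J_nJ_{n+1}\ne RL$. These are the second positions of the blocks of length four, so they are at least four apart. We may assume that there is at least one.

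**Step 1 — A bound at active times.** For even $n$ put $m_n=x_{n+1}^++\frac{k_2a}{b}x_n^-$. This vanishes unless $n$ is active. Let $\bar m$ be its supremum. By (3.5),

$$
W_2(z_{n+2})=\sigma W_2(z_n)+b(k_2-k_1)m_n .
$$

Let

$$
H_n=t_1+W_2(z_n)=x_{n+1}+(b-k_2)x_n^++(a+k_2)x_n^- .
$$

Summing over the past shows that, at every active time,

$$
H_n\le\Theta(\bar m),\qquad\text{where}\quad\Theta(m)=t_1+\frac{\sigma b(k_2-k_1)}{1-\sigma^2}\,m .\tag{5.13}
$$

**Step 2 — Two values of $\Theta$.** By (3.5), $W_2(F(z^*))=\sigma^2W_2(z^*)+\sigma b(k_2-k_1)m^*$. Since $W_2(z^*)=m^*-t_1$, (5.12) gives

$$
\Theta(m^*)-m^*=\frac{\gamma}{\kappa(1-\sigma^2)}<0 .
$$

Also, by (3.3) and (3.4),

$$
\Theta\Big(\frac1{1+k_2}\Big)-\frac1{1+k_2}=-\frac{k_2(k_2-k_1)(1-\delta)}{(1+k_2)(1-\sigma^2)}\le0 .
$$

As $\Theta$ is affine, $\Theta(m)<m$ whenever $m^*\le m<\frac1{1+k_2}$.

**Step 3 — Show $\bar m\le m^*$.** Let $n$ be active. If $J_{n+1}=L$, then $J_n=L$, and Lemma 5.4 gives $x_n^-\le\omega$ and $ab\le e\le1$. Then $ac\le a(1+\delta)\le a+\rho<1/k_2$, so $m_n\le\frac{\omega}{bc}\le m^*$.

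If $J_{n+1}=R$, then $m_n\le H_n\le\Theta(\bar m)$, because $k_2<b$. By Lemma 5.3 applied to $z_{n-2}$, we also have

$$
m_n\le x_{n+1}+\rho x_n^++(a+\Lambda)x_n^-=\frac1{1+\Lambda}-\eta(z_n)<\frac1{1+\Lambda}.
$$

So $\bar m>m^*$ would imply both $\bar m\le\Theta(\bar m)$ and $\bar m\le\frac1{1+\Lambda}<\frac1{1+k_2}$. This contradicts Step 2.

**Step 4 — Identify the next block.** By (5.13) and Steps 2 and 3, $H_n\le\Theta(m^*)<m^*$ at active times. Suppose $n$ is active with $J_{n+1}=R$, so that the current block is $LR^3$ or $L^2R^2$. Then

$$
x_{n+4}=-\omega+\kappa x_{n+1}+c\delta x_n^++ce\,x_n^- .
$$

By (3.4) and (5.3) we have $\delta\le k_2(b-k_2)$, $e\le k_2(a+k_2)$ and $\kappa-ck_2=(b-k_2)(c-ak_1)>0$. Hence $x_{n+4}\le-\omega+\kappa H_n<0$. So the next block, which starts at time $n+3$, begins with $LL$. ∎

**Proposition 5.6.** *Lower folds with $\min(\beta,\gamma)<0$ have property (E).*

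*Proof.* We may assume (5.2). Eventually constant itineraries give growth at rate $\lambda$ or $\Lambda$, so we consider the others.

Suppose (5.7) fails. By (5.1), $h_3\ge\rho^2h_1+p\Lambda b-(1-\rho^2)>0$. Also $p\Lambda^2\ge p\Lambda b/(1+\rho)\ge1-\rho$, so $r_n>1$ for all $n\ne2$. By Lemma 5.3, eventually each run of exactly two $R$'s is preceded by $LL$. So the itinerary is eventually a concatenation of words $LR^n$ with $n\ne2$ and of $L^2R^2$, which has weight $r_0r_2\ge r_1^2>1$. Remark 4.1 gives (E).

Suppose (5.7) holds. If $\beta<0$, all four blocks (5.11) have weight greater than $1$. If $\gamma<0$, Lemma 5.5 shows that eventually a block $L^3R$ occurs between any two blocks $LR^3$. So in any late stretch of blocks, every $LR^3$ except possibly one can be paired with its own $L^3R$. The last inequality of Lemma 4.2 implies $r_0^2r_3\ge r_1^3$, so each pair has weight at least $r_1^4$. The other blocks have weight at least $r_1$. Hence the exponent is at least $\frac14\ln r_1>0$. ∎

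### 5.3 Proofs of the main results

*Proof of Theorem 2.1.* Clearly (1) implies (2).

Assume (3). Since $\det(I-B_RB_L)=\alpha<0$, the matrix $B_RB_L$ has a real eigenvalue greater than $1$. So (1) follows from Lemma 4.1 and Propositions 5.2 and 5.6.

It remains to show that (2) fails if (3) does. A real $2\times2$ matrix $M$ with $|\det M|\le1$ and $\det(I\pm M)\ge0$ has both eigenvalues in the closed unit disc. If $\alpha\ge0$, this applies to the $LR$-cycle.

So suppose $\alpha<0$ and $\beta,\gamma\ge0$. If $f$ is invertible or an upper fold, then $B_LB_R^3$ preserves a sector on which its powers grow exponentially, by Lemma 4.1 and the proof of Proposition 5.2. It then has an eigenvalue greater than $1$ and determinant of modulus at most $1$, which gives $\beta<0$. So $f$ is a lower fold. Moreover (5.2) holds, as otherwise $h_3>0$.

Now $\det(I-{\rm D}F)=1+{\rm tr}\,M_3-e\delta^3>0$, so $F$ has a unique fixed point $z_2$. Let $z_3,z_4,z_1$ be its successive images under $f_R$, so that $z_2=f_L(z_1)$. We check the signs of the four points.

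- By (5.6), the points $\tilde z_1,\tilde z_3$ form the $LR$-cycle of $\tilde f$. So $x_1<0<x_3$ by (2.1).
- The upper right entry of ${\rm D}F$ is $\kappa$. So (5.12) and Cramer's rule give $x_2=\gamma/\det(I-{\rm D}F)\ge0$.
- We have $x_3=1-bx_2+ex_1\le1$, so $bx_4=1-x_1-\delta x_3>0$.

Thus these points form an $LR^3$-cycle of $f$. Since $\det(I+{\rm D}F)=\beta\ge0$, its multipliers lie in the closed unit disc. ∎

*Proof of Theorem 2.3.* A trapping region exists by [2, Proposition 3.4] or Proposition 3.2. All orbits in it are bounded, and (E) holds by Theorem 2.1 or Theorem 2.2. ∎

## 6 Further remarks on the parameter regions

**Robustness.** The sets $\Phi_{\rm trap}$ and $\Phi_{\rm wedge}$ are open, as is the part of $\Phi_{2,4}$ with $|\delta_L|,|\delta_R|<1$. The set $\Phi_{\rm exp}$ is open away from the hypersurface on which $A_LA_R$ has a repeated eigenvalue. Indeed, for invertible maps only the condition with $n=1$ is needed, by Lemma 4.1. For upper folds, (4.2) shows that it suffices to check $h_n>0$ up to an index with $p\lambda^n>1$, and lower folds are symmetric. So membership is locally decided by finitely many strict inequalities.

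**Comparison with [2].** The definition of $\Phi_{\rm cone}$ forces $\tau_L^2+\delta_L^2>1$. The point $(0.9,-0.3,-1.6,-0.05)$ violates this, but it has $\alpha=-0.075$ and so lies in $\Phi_{\rm exp}$.

At $\xi=(1.6,0.5,-0.6,-0.9)$ we have $\alpha=-0.01$, $\beta=-0.9341$ and $\phi_1<0$. So Theorem 2.3 applies on a neighbourhood of $\xi$, although $\xi\notin\Phi_{\rm trap}$. Here $B_L^2B_R$ has trace $0.596$ and determinant $-0.225$, so both of its eigenvalues lie inside the unit circle. Hence $A_L$ and $A_R$ have no invariant expanding cone in any norm.

**The role of $\gamma$.** At $(0.11,-1,-2,0.9)$ we have $(\alpha,\beta,\gamma)=(-0.02,\,0.097,\,0.021)$, and there is a stable $LR^3$-cycle. At $(0.1,-1,-2.1,0.9)$ we have $(\alpha,\beta,\gamma)=(-0.01,\,0.0739,\,-0.199)$. There (E) holds even though $A_LA_R^3$ has spectral radius less than $1$.

**The determinant bound in Theorem 2.1 cannot be dropped.** At $(1.21,0.2,-3.3,-3)\in\Phi$ both $\alpha$ and $\beta$ are negative. Solving the linear equations for an $RLL$-cycle gives the $x$-components $2.258$, $-6.446$ and $-0.026$, to three decimal places, so this cycle exists. It is asymptotically stable, because $A_L^2A_R$ has trace $-0.78353$ and determinant $-0.12$.

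**The boundary $\psi(t^*)=0$.** For lower folds, [2] requires $\psi(1)>0$. Suppose $\delta_L<0<\delta_R$, $\alpha<0$ and $k_1\le k_2<1$. Then $t_1>0$ and $t^*=t_2<1$, so our condition is weaker. It is also optimal, in the following sense.

By (3.5), the lines $W_1=0$ and $W_2=0$ are the unstable lines of the $LR$-cycle. Parametrised by $x$, they are exchanged by

$$
f_L:\ x\mapsto t_2+(a+k_1)x,\qquad f_R:\ x\mapsto t_1-(b-k_2)x .
$$

Starting from $(t_2,0)$, the first two preimages have $x=0$ and $x=t_1/(b-k_2)>0$. The next two lie beyond the corresponding cycle points, as seen from $x=0$. After that the pattern repeats with shrinking distances. So all the preimages lie in the correct half-planes, and $(t^*,0)$ belongs to the unstable manifold of the cycle.

If $\psi(t^*)<0$, then $U(f(t^*,0))<0$. By (3.7) we have $U\circ f\le\lambda U$, so this orbit diverges. Hence no trapping region can then contain the $LR$-cycle.

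## 7 Discussion

For maps (1.1) that have two saddle fixed points and do not expand area, we have characterised the parameter values at which all bounded orbits have a positive Lyapunov exponent. The answer depends only on two periodic solutions. For arbitrary determinants, Theorem 2.2 gives the exact reach of arguments based on a single cone.

Several questions remain. We have not determined exactly where an attractor exists, nor whether a chaotic attractor can coexist with the stable cycle when the criterion fails. As in [2], chaos is meant in the sense of Lyapunov exponents, and we make no claims about transitivity or invariant measures. When a determinant exceeds one in modulus, other stable cycles occur, and we do not know a necessary and sufficient condition for (E).
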